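\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\title{A short proof of the space crossing lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Sph}{\mathbb{S}}
\newcommand*{\E}{\mathbb{E}}
\DeclareMathOperator{\crn}{cr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the space crossing lemma of Bukh and Hubard,
in which a dimension count replaces the search for linked cycles.
The proof also removes the logarithmic factor, so the resulting bound is sharp up to a constant.
\end{abstract}

\section*{Introduction}
Graphs are finite, simple and non-empty throughout. Write $\crn(G)$ for the least
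number of crossings with which a graph $G=(V,E)$ can be drawn in the plane. By the
crossing lemma of Ajtai--Chv\'atal--Newborn--Szemer\'edi and Leighton \cite{acns,leighton},
there are constants $c,C>0$ such that
\begin{equation}\label{eq_plane}
\crn(G)\geq c\frac{\abs{E}^3}{\abs{V}^2}\qquad\text{if }\abs{E}\geq C\abs{V}.
\end{equation}

Bukh and Hubard \cite{bh} found a three-dimensional counterpart. In a
\emph{spatial drawing} of $G$ the vertices are points of $\R^3$, and each edge is a
continuous curve between its ends. Four pairwise vertex-disjoint edges, together with
a line meeting all of them, form a \emph{space crossing}, and $\crn_4(G)$ is the minimum
number of space crossings over all spatial drawings. The main theorem of \cite{bh},
the \emph{space crossing lemma}, is the inequality
\begin{equation}\label{eq_bh}
\crn_4(G)\geq \frac{\abs{E}^6}{4^{179}\abs{V}^4\log_2^2\abs{V}}
\qquad\text{if }\abs{E}\geq 4^{41}\abs{V}.
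\end{equation}

The only proof of \eqref{eq_bh} that we know is the original one. It splits $G$ into two
dense halves, and packs each half with small subdivisions of $K_6$ by a theorem of
Kostochka and Pyber \cite{kp}. The Conway--Gordon--Sachs theorem \cite{cg,sachs} gives a
link in every subdivision, and a computation in the Thom space of the tangent bundle of
$\Sph^2$ gives a line through any two links from different halves. Random sampling
finishes the argument. The logarithm comes from the size of the subdivisions, and
Bukh and Hubard expected it to be unnecessary.

We prove a stronger statement by simpler means. Call a set of four pairwise
vertex-disjoint edges a \emph{crossing quadruple} if some line meets all four.
\begin{theorem}[Proved on p.~\pageref{pf_main}]\label{thm_main}
If $G=(V,E)$ satisfies $\abs{E}\geq 24\abs{V}$, then every spatial drawing of $G$ has at
least $2^{-19}\abs{E}^6/\abs{V}^4$ crossing quadruples. In particular,
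\begin{equation*}
\crn_4(G)\geq \frac{\abs{E}^6}{2^{19}\abs{V}^4}.
\end{equation*}
\end{theorem}
The theorem implies \eqref{eq_bh}, and it matches the construction in
\cite[Theorem~3]{bh} up to the constant. Combined with the inequality
$\crn_4(G)\leq\binom{\crn(G)}{2}$ from \cite{bh}, it gives \eqref{eq_plane} with no
logarithmic loss.

From \cite{bh} we keep the plan of proving a quadratic bound for two vertex-disjoint
subgraphs and then sampling. The partition lemma, the subdivisions, the links and the
Thom space all disappear. Besides linear algebra, we rely on two textbook facts:
closed plane curves in general position cross an even number of times, and intersection
numbers modulo~$2$ depend only on homology classes.

The dimension count is akin to the one in OpenAI's proofs of the Harary--Hill and
Zarankiewicz conjectures \cite{oai_complete,oai_bipartite}, which were extended to
independent odd crossings by Schaefer and \v{S}tefankovi\v{c} \cite{ss}, and to arbitrary
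graphs, by means of stresses, by Hungerl\"ander \cite{hung}. Those papers treat drawings
in the plane. The sources of the other ideas are given next to the lemmas.

\section*{The lower bound on the space crossing number}
We attach to each bipartite subgraph $H$ a vector space of dimension at least
$\abs{E(H)}-2\abs{V(H)}$. The crossings seen from above define a bilinear form on this
space, and the form is non-degenerate (Lemma~\ref{lem_stress}). If two disjoint subgraphs
had few crossing quadruples between them, the tensor product of their forms would be
degenerate (Lemmas~\ref{lem_lines} and~\ref{lem_product}).

\paragraph{General position}
Fix a spatial drawing of $G$. A sufficiently small perturbation creates no new crossing
quadruple. Indeed, lines that meet better and better approximations of four given edges
have a convergent subsequence, and the limit meets the edges themselves.

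Call the three coordinate directions east, north and up. We approximate the edges by
polygonal paths, adding tiny end segments so that \emph{every edge leaves each of its two
ends eastwards}, that is, with the first coordinate increasing. We then move the vertices
and the bends slightly, into generic position. The drawing is now an embedding. Its
projection to the horizontal plane, which we call the \emph{diagram}, is one-to-one except at
finitely many \emph{crossings}. At each of these exactly two segments meet, transversally
and at interior points. No segment of the diagram runs north--south.
Let $\ell(e,f)$ be the number of crossings at which the edge $e$ passes under the edge $f$.

All linear algebra is over the field $K=\mathbb{F}_2(t_v : v\in V)$ of rational functions,
with one indeterminate for each vertex. A function $\alpha\colon E\to K$ is a \emph{flow}
if $\sum_{e\ni v}\alpha(e)=0$ for every $v\in V$. As $K$ has characteristic $2$, the flows
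are spanned by the indicator functions of the cycles of $G$. Functions defined on the
edges of a subgraph are extended by zero.

\paragraph{Stresses}
Let $H$ be a bipartite subgraph of $G$ with classes $A$ and $B$. For an edge $e=ab$ of $H$
with $a\in A$ and $b\in B$, put $x_e=t_a$ and $y_e=t_b$. A function
$\omega\colon E(H)\to K$ is a \emph{stress} if $\omega$, $x\omega$, $y\omega$ and $xy\omega$
are all flows. On the edges at a given vertex either $x$ or $y$ is constant, so the four
equations at that vertex reduce to two. Hence the space $S(H)$ of stresses satisfies
\begin{equation}\label{eq_dim}
\dim S(H)\geq \abs{E(H)}-2\abs{V(H)}.
\end{equation}
For $e,f\in E(H)$ put
\begin{equation*}
[e,f]=(x_e+x_f)(y_e+y_f).
\end{equation*}
This vanishes if $e$ and $f$ share a vertex. Moreover, if $\omega$ is a stress and $f$ is
fixed, then $e\mapsto[e,f]\,\omega(e)$ is a flow. Define a bilinear form on $S(H)$ by
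\begin{equation*}
\langle\omega,\omega'\rangle=\sum_{e,f\in E(H)}\ell(e,f)\,[e,f]\,\omega(e)\,\omega'(f).
\end{equation*}

These stresses are, in characteristic $2$, the $(2,2)$-stresses of Kalai, Nevo and Novik
\cite{knn}. The factor $[e,f]$ also appears in \cite[Section~3]{hung}, and the pairing of
cycles by their crossings goes back to Tutte \cite{tutte}. The next lemma is an elementary
instance of the anisotropy in characteristic $2$ discovered by Papadakis and Petrotou
\cite{pp}. See \cite[Section~8]{links} for a use of anisotropy to exclude stresses on
complexes whose van Kampen class vanishes.

\begin{lemma}\label{lem_stress}
Every stress $\omega$ satisfies
$\langle\omega,\omega\rangle=\sum_{e}x_ey_e\,\omega(e)^2$.
Consequently, the form $\langle\cdot,\cdot\rangle$ on $S(H)$ is non-degenerate.
\end{lemma}
\begin{proof}
Shift a copy of the diagram slightly to the north, and let $c(e,f)$ be the number of
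points in which $e$ meets the shifted copy of $f$. A cycle of $H$ crosses a shifted cycle an
even number of times, so $\sum_{e,f}c(e,f)\alpha(e)\beta(f)=0$ for all flows $\alpha,\beta$
on $H$. Adding the cases $(\alpha,\beta)=(xy\omega,\omega)$ and
$(\alpha,\beta)=(x\omega,y\omega)$ gives
\begin{equation}\label{eq_even}
\sum_{e,f}c(e,f)\,x_e(y_e+y_f)\,\omega(e)\,\omega(f)=0.
\end{equation}
The terms in which $e$ and $f$ have the same end in $B$ vanish, including those with $e=f$.
In the other terms, every point counted by $c(e,f)$ lies near a crossing of $e$ with $f$,
or near a common end in $A$.

A crossing of $e$ under $f$ adds one to each of $c(e,f)$ and $c(f,e)$, so it contributes
$[e,f]\,\omega(e)\,\omega(f)$ to \eqref{eq_even}. Together the crossings contribute
$\langle\omega,\omega\rangle$.

Two distinct edges $e,f$ at $a\in A$ both leave $a$ eastwards. Near $a$, the shifted copy of
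the southern one crosses the northern one once, and the shifted copy of the northern one
misses the southern one. So $a$ adds one to exactly one of $c(e,f)$ and $c(f,e)$.
Since $x_e=x_f=t_a$ and $\omega$ is a flow, the vertex $a$ contributes
\begin{equation*}
t_a\sum_{\{e,f\}\text{ at }a}(y_e+y_f)\,\omega(e)\,\omega(f)
=t_a\sum_{e\ni a}y_e\,\omega(e)\sum_{f\ni a,\ f\neq e}\omega(f)
=\sum_{e\ni a}x_ey_e\,\omega(e)^2.
\end{equation*}
Summing over $a\in A$ proves the identity.

Now let $\omega\neq0$, and scale it so that its values are polynomials. In characteristic
$2$ the square of a polynomial has only even exponents. So for $e=ab$, the variables with
odd exponent in any monomial of $x_ey_e\,\omega(e)^2$ are exactly $t_a$ and $t_b$. As $H$ is
simple, the terms of different edges cannot cancel, and $\langle\omega,\omega\rangle\neq0$.
\end{proof}

\paragraph{Lines through four edges}
Viro \cite[Theorem~2]{viro} showed that the signed number of lines meeting four generic
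closed curves in a given order is a product of two linking numbers. The following is a
relative of her theorem for flows. Its proof detects collinearity through the directions
between points, in the spirit of \cite{bcss}.

We use intersection numbers in the following standard form (see
\cite[Section~VI.11]{bredon}). In a closed smooth $6$-manifold, a $4$-cycle with
coefficients in $K$ and a closed surface $D$ have an intersection number in $K$, which is
a linear function of the mod~$2$ homology class $[D]$. If the cycle meets $D$ only
transversally and at interior points of its cells, then this number is the count of those
points, each weighted by the coefficient of its cell.

\begin{lemma}\label{lem_lines}
Let $z\colon E^4\to K$ be a flow in each of its four variables. Suppose that whenever
$z(e_1,e_2,e_3,e_4)\neq0$, the four edges are pairwise vertex-disjoint and no line meets
them all. Then
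\begin{equation*}
\sum_{e_1,e_2,e_3,e_4}\ell(e_1,e_2)\,\ell(e_3,e_4)\,z(e_1,e_2,e_3,e_4)=0.
\end{equation*}
\end{lemma}
\begin{proof}
Let $Y\subset(\R^3)^4$ be the union of the cubes $e_1\times e_2\times e_3\times e_4$ on
which $z$ is non-zero, and regard $z$ as a $4$-chain in $Y$. The coefficient of
$v\times e_2\times e_3\times e_4$ in its boundary is $\sum_{e\ni v}z(e,e_2,e_3,e_4)=0$, and
likewise for the other facets. Thus $z$ is a cycle. Vertex-disjoint edges do not meet, so
there is a continuous map $\Phi\colon Y\to(\Sph^2)^3$ given by
\begin{equation*}
\Phi(p_1,p_2,p_3,p_4)=\left(\frac{p_2-p_1}{\norm{p_2-p_1}},\
\frac{p_3-p_2}{\norm{p_3-p_2}},\ \frac{p_4-p_3}{\norm{p_4-p_3}}\right).
\end{equation*}
Let $u$ be the upward unit vector. With $s$ ranging over $\Sph^2$, consider the four spheres
\begin{equation*}
D=\{(s,s,s)\},\qquad D_1=\{(s,u,u)\},\qquad D_2=\{(u,s,u)\},\qquad D_3=\{(u,u,s)\}.
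\end{equation*}
A two-dimensional homology class of $(\Sph^2)^3$ is determined by its projections to the
three factors, so $[D]=[D_1]+[D_2]+[D_3]$. The image of $\Phi$ misses $D$, because
$p_1,\dotsc,p_4$ are never collinear. It misses $D_1$ and $D_3$, because no vertical line
contains three points of the drawing. Hence the intersection number of $\Phi_*z$ with
$D_2$ is zero.

Now $\Phi(p_1,\dotsc,p_4)\in D_2$ means that $p_1$ lies directly under $p_2$, and $p_3$
directly under $p_4$. The cube $e_1\times e_2\times e_3\times e_4$ contains
$\ell(e_1,e_2)\,\ell(e_3,e_4)$ such points, all in its interior. At each of them $\Phi$ is
transversal to $D_2$, because the two crossings of the diagram are transversal. So the
intersection number is the sum in the statement.
\end{proof}

\paragraph{Counting}
The two lemmas combine into a quadratic bound.
\begin{lemma}\label{lem_product}
Let $H_1,H_2$ be vertex-disjoint bipartite subgraphs of $G$, and let $Q$ be the number of
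crossing quadruples with two edges in each of them. Then
$4Q\geq\dim S(H_1)\cdot\dim S(H_2)$.
\end{lemma}
\begin{proof}
The elements of $T=S(H_1)\otimes S(H_2)$ are functions on $E(H_1)\times E(H_2)$ that are
stresses in each variable. For $\Omega,\Omega'\in T$ put
\begin{equation*}
z(e_1,e_2,e_3,e_4)=[e_1,e_2]\,[e_3,e_4]\,\Omega(e_1,e_3)\,\Omega'(e_2,e_4)
\end{equation*}
if $e_1,e_2\in E(H_1)$ and $e_3,e_4\in E(H_2)$, and $z=0$ otherwise. By the two properties
of $[e,f]$ noted above, $z$ is a flow in each variable, and it vanishes unless the four
edges are pairwise vertex-disjoint. The tensor product of the forms on $S(H_1)$ and
$S(H_2)$ is
\begin{equation*}
\langle\Omega,\Omega'\rangle
=\sum_{e_1,e_2,e_3,e_4}\ell(e_1,e_2)\,\ell(e_3,e_4)\,z(e_1,e_2,e_3,e_4).
\end{equation*}
It is non-degenerate by Lemma~\ref{lem_stress}, since a Kronecker product of invertible
matrices is invertible.

Each of the $Q$ quadruples contains four pairs from $E(H_1)\times E(H_2)$. If $4Q<\dim T$,
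then some non-zero $\Omega\in T$ vanishes on all these pairs. For this $\Omega$ and any
$\Omega'$, the function $z$ vanishes on every crossing quadruple. Lemma~\ref{lem_lines}
then gives $\langle\Omega,\Omega'\rangle=0$ for all $\Omega'\in T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]\label{pf_main}
Let $n=\abs{V}$ and $m=\abs{E}$, and let $X$ be the number of crossing quadruples. Set
$p=6n/m\leq1/4$. Independently for each vertex, put it into one of four sets
$A_1,B_1,A_2,B_2$, each with probability $p$, or discard it with probability $1-4p$. Let
$H_i$ be the bipartite graph on $A_i\cup B_i$ formed by the edges between $A_i$ and $B_i$,
and say it has $n_i$ vertices and $m_i$ edges. Then
\begin{equation}\label{eq_sample}
4Q\geq m_1m_2-2n_1m_2-2n_2m_1.
\end{equation}
Indeed, if $m_i\leq2n_i$ for some $i$, the right side is at most zero. Otherwise it is at
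most $(m_1-2n_1)(m_2-2n_2)$, and we apply Lemma~\ref{lem_product} and \eqref{eq_dim}.

An edge lands in $H_i$ with probability $2p^2$, and every edge is vertex-disjoint from at
least $m-2n$ others. Therefore
\begin{equation*}
\E[Q]=\binom42(2p^2)^4X,\qquad \E[m_1m_2]\geq4p^4m(m-2n),\qquad
\E[n_1m_2]=\E[n_2m_1]\leq4p^3mn.
\end{equation*}
Taking expectations in \eqref{eq_sample}, and using $pm=6n$ and $p\leq1/4$, we get
\begin{equation*}
384p^8X\geq4p^3m\,(pm-2pn-4n)\geq6p^3mn.
\end{equation*}
Hence
\begin{equation*}
X\geq\frac{mn}{64p^5}=\frac{m^6}{64\cdot6^5\,n^4}\geq\frac{m^6}{2^{19}n^4}.\qedhere
\end{equation*}
\end{proof}

\section*{Further questions}
The proof suggests two questions.
\begin{enumerate}
\item What is the best constant in Theorem~\ref{thm_main} when $\abs{E}/\abs{V}$ is large?
In the plane, stresses of higher degree replace random sampling and improve the constant
\cite{hung}. We do not know whether they do the same in space.
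\item Bukh and Hubard also propose counting the $(d-2)$-dimensional flats that meet
$2(d-1)$ edges of a graph drawn in $\R^d$. Is there a version of Lemma~\ref{lem_product}
for such flats, with $d-1$ subgraphs in place of two?
\end{enumerate}

\end{document}
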